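# Hidden Symmetry and Arbitrary Spectra of Bound States in the Continuum in Spin-Orbit Coupled Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all possible spectra of bound states in the continuum (BICs) for a spin-orbit-coupled atom with Zeeman splitting $2\Omega$ in a smooth one-dimensional trap of finite range. They are exactly the finite subsets of $(-\Omega,\Omega)$. The construction uses a family of traps, depending on an arbitrary function, in which a Dirac operator is conserved. Within this family any number of BICs survive deformations of the trap, without spatial symmetry and without retuning the spin-orbit coupling. We give a Morse trap with arbitrarily many BICs in closed form, and prove that no other decaying trap has a first-order conservation law. We also obtain BICs at prescribed energies in spin-independent wells, and in any number in two-dimensional traps without symmetry.

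---

Laser-dressed atoms allow spin-orbit coupling (SOC), Zeeman splitting and confinement to be controlled separately [1]. SOC and Zeeman splitting produce two dispersion branches, with an energy interval, the semi-gap, in which only the lower branch propagates. A trap can bind an atom below the upper branch, but SOC normally lets it escape through the lower one. A level that does not leak is a bound state in the continuum (BIC).

BICs go back to von Neumann and Wigner [2] and are now known in many wave systems [3]. Kartashov, Konotop and Torner [4] found them in atoms with SOC. They constructed a potential from a chosen spinor, so that it carries one BIC, and showed numerically that a BIC destroyed by a perturbation can be restored by retuning the SOC strength. Rao *et al.* [5] expressed the absence of radiation as the vanishing of two Fourier components, and checked this on the potential of Ref. [4]. Parameter-tuned BICs of coupled Schrödinger equations are studied in Ref. [6], and the constraints under which an embedded eigenvalue persists in Ref. [7]. In these approaches each BIC brings its own conditions. How many BICs one regular trap can hold, and at which energies, appears to have remained open.

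Our starting point has several precedents. In a uniform field the Rashba Hamiltonian is a quadratic polynomial in a Dirac-type operator [8]. Juršėnas and Ruseckas [9] used a commuting Dirac operator with a point interaction to obtain SOC-induced states of a $\delta$ impurity. Embedded eigenvalues have also been produced by squaring a Schrödinger operator [10] and by combining commuting supersymmetric operators [11].

In this paper we find all decaying traps of the model of Ref. [4] that conserve a first-order operator, and use them to answer the question above completely. In these traps a single conservation law removes the radiation of all levels at once. We then treat spin-independent traps and two dimensions. All results are analytical and concern noninteracting atoms.

With $\hbar$ and the atomic mass set to one, the Hamiltonian is

$$
H=\frac{k^2}{2}+\gamma k\sigma_y+\Omega\sigma_z+\mathbf V,\qquad \mathbf V=\mathrm{diag}\,(V_1(x),V_2(x)), \tag{1}
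$$

where $k=-i\partial_x$. The SOC strength $\gamma>0$ and $\Omega>0$ are arbitrary and fixed. For decaying potentials the continuum consists of the branches $\mu_\pm(k)=k^2/2\pm\sqrt{\Omega^2+\gamma^2k^2}$. Its lower edge $\mu_0$ is $-\Omega$ if $\gamma^2\le\Omega$, and $-(\gamma^2+\Omega^2/\gamma^2)/2$ otherwise. A BIC is a square-integrable eigenfunction with energy $\mu>\mu_0$.

We first establish which spectra are conceivable. Free solutions of energy $\mu$ have wave numbers obeying

$$
k^4-4(\mu+\gamma^2)k^2+4(\mu^2-\Omega^2)=0. \tag{2}
$$

If $\mu>\mu_0$ and $|\mu|\ge\Omega$, all four roots are real. If $|\mu|<\Omega$, two are real and two are imaginary. To describe the imaginary ones, put

$$
m=\frac{\Omega}{\gamma},\quad \delta=\min(m,\gamma),\quad I=(m-2\delta,\,m),\quad f(\lambda)=\frac{\lambda^2-m^2}{2}+\gamma\lambda . \tag{3}
$$

The function $f$ increases on $I$ and maps it onto $(-\Omega,\Omega)$. The free Hamiltonian equals $f(k\sigma_y+m\sigma_z)$. Its evanescent solutions at $\mu=f(\lambda)$ are therefore

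$$
(\cos\beta,\pm\sin\beta)^Te^{\pm\kappa x},\qquad \lambda=m\cos2\beta,\quad \kappa=m\sin2\beta,\quad 0<\beta<\pi/2 . \tag{4}
$$

**(i)** *A bounded, compactly supported potential has finitely many BICs. They are nondegenerate and their energies lie in $(-\Omega,\Omega)$.*

Indeed, a BIC cannot vanish on a half-line, so it must be evanescent on both sides of the trap. This requires $|\mu|<\Omega$ and fixes the state up to a factor. Matching the two solutions (4) across the trap amounts to the vanishing of finitely many entire functions of $\beta$. If these had infinitely many common zeros in $[0,\pi/2]$, they would vanish identically. Then $H$ would have uncountably many eigenvalues, which is impossible.

We now construct the traps. Call a smooth real function $M(x)$ *admissible* if $M-m$, $M'$ and $M''$ tend to zero as $|x|\to\infty$. Define

$$
D=k\sigma_y+M\sigma_z+W\sigma_x,\qquad W=-\frac{M'}{2\gamma}. \tag{5}
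$$

For any $W$, direct multiplication gives $D^2=k^2+M^2+W^2+M'\sigma_x-W'\sigma_z$. The coefficient of $\sigma_x$ in $f(D)$ is thus $M'/2+\gamma W$, and the choice (5) cancels it. Hence

$$
H=f(D) \tag{6}
$$

for the diagonal potentials

$$
V_{1,2}=\frac{M^2-m^2}{2}+\frac{M'^2}{8\gamma^2}\pm\left[\gamma(M-m)+\frac{M''}{4\gamma}\right], \tag{7}
$$

with the upper sign for $V_1$. The coefficients of $D$ and their first derivatives are bounded, so (6) is an identity between self-adjoint operators. By Weyl's theorem, the spectrum of $D$ in the gap $(-m,m)$ consists of isolated eigenvalues of finite multiplicity. The spectral theorem now gives the following.

**(ii)** *For every admissible $M$, the operator $D$ is conserved in the trap (7). Every eigenvalue $\lambda\in I$ of $D$ gives a BIC with energy $f(\lambda)$. If $M-m$ has compact support, there are no other BICs.*

For the last assertion, note that the eigenvalues of $H$ are the images under $f$ of those of $D$. With compact support, $D$ has none with $|\lambda|\ge m$, because no solution decays outside the trap. Any eigenvalue in $(-m,m-2\delta]$ has $f(\lambda)\le\mu_0$.

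The mechanism is a selection rule. Waves propagating at the energy $f(\lambda)$ carry the other root, $D=-2\gamma-\lambda<-m$, so the bound state cannot decay into them. Such BICs are easy to produce.

**(iii)** *Let $M$ be admissible. The trap (7) has*

- *(a) at least one BIC if $m-2\delta\le M\le m$ and $M\not\equiv m$;*
- *(b) at least $n$ BICs if $M=m-\delta$ on an interval longer than $n\pi/\delta$, whatever $M$ is elsewhere;*
- *(c) infinitely many BICs if $m-M\ge Cx^{-\rho}$ for all large $x$, with $C>0$ and $\rho<2$.*

To prove this, let $s=(M-m)/2\gamma$, so that $W=-s'$, and take $\psi=(e^su,0)^T$. Then

$$
\|(D-m+\delta)\psi\|^2-\delta^2\|\psi\|^2=\int e^{2s}\left[\,|u'|^2-(m-M)(M-m+2\delta)|u|^2\right]dx . \tag{8}
$$

The left side is nonnegative for every $\psi$ orthogonal to the eigenfunctions of $D$ with eigenvalues in $I$. So if (8) is negative on an $n$-dimensional space, there are at least $n$ such eigenfunctions. The weight $e^{2s}$ lies between two positive constants.

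In case (a), take $u=1$ on $[-R,R]$, falling linearly to zero at $\pm2R$. The gradient term is $O(1/R)$, while the other term stays below a negative constant. In case (b), take the first $n$ sine modes of the interval. In case (c), take dilates of one bump, supported in $[R,2R]$ with $R=4^j$. The gradient term is $O(1/R)$ and the negative term is at least of order $R^{1-\rho}$. The supports are disjoint, so all large $j$ contribute.

Case (a) includes arbitrarily shallow wells of any shape. Within the family (7), it gives an exact counterpart of the perturbative argument of Ref. [4]. Case (c) provides BICs in algebraically decaying potentials, an extension proposed there.

These states are robust in a stronger sense than recovery by retuning. Replacing $M$ by an admissible $M+\eta$ changes $D$ by a bounded operator of norm $\sup(\eta^2+\eta'^2/4\gamma^2)^{1/2}$. Isolated eigenvalues move continuously under such changes. Therefore *any finite collection of the BICs in (ii) survives every sufficiently small deformation of $M$, even one that breaks parity, at fixed $\gamma$ and $\Omega$.* As with any symmetry protection, this concerns perturbations that respect the symmetry, here those that preserve the form (7).

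An example can be solved in closed form. Take $M=m-be^{-\nu x}$ with $b,\nu>0$, and set $\tan\alpha=\nu/2\gamma$ with $0<\alpha<\pi/2$. Equation (7) gives two Morse potentials with a common wall,

$$
V_{1,2}=\frac{b^2e^{-2\nu x}}{2\cos^2\alpha}-b\left(m\pm\frac{\gamma}{\cos^2\alpha}\right)e^{-\nu x}. \tag{9}
$$

They confine on the left and vanish on the right, which supplies the continuum. Equation (6) still holds for the differential expressions. With $\mathcal R=e^{-i(\pi/2-\alpha)\sigma_y/2}$,

$$
\mathcal RD\mathcal R^{-1}=\begin{pmatrix}m\sin\alpha&-\partial_x+w\\ \partial_x+w&-m\sin\alpha\end{pmatrix},\qquad w=m\cos\alpha-\frac{be^{-\nu x}}{\cos\alpha}.
$$

The product $(-\partial_x+w)(\partial_x+w)$ is the standard Morse operator [12]. Its eigenvalues are $\kappa_0^2-\kappa_n^2$, with eigenfunctions $\chi_n$, where

$$
\kappa_n=\frac{2\Omega}{\sqrt{4\gamma^2+\nu^2}}-n\nu>0,\qquad \chi_n=z^{\kappa_n/\nu}e^{-z/2}L_n^{(2\kappa_n/\nu)}(z),\qquad z=\frac{2be^{-\nu x}}{\nu\cos\alpha},
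$$

and $L_n^{(\cdot)}$ are Laguerre polynomials. Substitution shows that

$$
\psi_n^\pm=\mathcal R^{-1}\begin{pmatrix}(\lambda_n^\pm+m\sin\alpha)\chi_n\\ \chi_n'+w\chi_n\end{pmatrix},\qquad \mu_n^\pm=-\frac{\kappa_n^2}{2}\pm\sqrt{\Omega^2-\gamma^2\kappa_n^2} \tag{10}
$$

are eigenfunctions and energies of $H$, with $\lambda_n^\pm=\pm\sqrt{m^2-\kappa_n^2}$. For $n=0$ only the upper sign occurs. The states with $\mu_n^\pm>-\Omega$ are BICs, and their number grows without bound as $\nu\to0$. For $\gamma^2\ge\Omega$, all $2\lceil\kappa_0/\nu\rceil-1$ states are BICs. The high- and low-energy types distinguished in Ref. [4] then coexist in one trap whenever $\kappa_0>\nu$.

Our central result is that (i) is the only restriction on the spectrum.

**(iv)** *For every finite set $\{\mu_1,\dots,\mu_N\}\subset(-\Omega,\Omega)$ there is a smooth, compactly supported trap of the form (7) that has BICs at these energies and no other bound states.*

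Order the energies so that $\mu_j=f(\lambda_j)$ with $\lambda_1>\dots>\lambda_N$ in $I$. We must find $M$ such that these are the only eigenvalues of $D$. The substitution $\psi=(e^su,e^{-s}v)^T$ turns $D\psi=\lambda\psi$ into

$$
u'=(M+\lambda)e^{-2s}v,\qquad v'=(M-\lambda)e^{2s}u .
$$

The polar (Prüfer) angle $\theta$ of the real vector $(u,v)$ obeys

$$
\theta'=(M-\lambda)e^{2s}\cos^2\theta-(M+\lambda)e^{-2s}\sin^2\theta . \tag{11}
$$

No derivative of $M$ appears, so (11) also makes sense for step profiles.

For $\lambda=m\cos2\beta\in[-m,m]$, start with $\theta=\beta$ to the left of the trap. Put $F(\lambda)=\theta(x_R)+\beta$, where $x_R$ is a fixed point to its right. By (4), $\lambda\in(-m,m)$ is an eigenvalue exactly when $F(\lambda)\in\pi\mathbb Z$. Both $\beta$ and the right side of (11) decrease with $\lambda$, so the continuous function $F$ is strictly decreasing. We say that the profile has *index* $n$ at $\lambda$ if $n\pi<F(\lambda)<(n+1)\pi$.

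Where $M=m$, Eq. (11) reads $\theta'=m(\cos2\theta-\cos2\beta)$. This flow preserves each interval $(n\pi-\beta,(n+1)\pi-\beta)$ and drives it to $n\pi+\beta$, uniformly on compact subsets. This is true at $\lambda=\pm m$ as well. Hence the index does not depend on $x_R$.

It also follows that indices add. If several profiles are placed far enough apart, the angle enters each one arbitrarily close to $\beta$ plus $\pi$ times the sum of the preceding indices. Continuous dependence and the $\pi$-periodicity of (11) then give the sum as the total index. The required distance is uniform over compact families of profiles that have an index.

Next we build a block with one adjustable level. It consists of a step $M=K$ of length $e^{(m-K)/\gamma}/K$, followed by a step $M=-K$ of length $c\,e^{-(m+K)/\gamma}/K$, where $c>0$. Rescale each step to unit length and let $K\to\infty$. Equation (11) tends to $\theta'=\cos^2\theta$ on the first step and to $\theta'=c\sin^2\theta$ on the second, uniformly for $|\lambda|\le m$ and bounded $c$.

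The first flow adds $1$ to $\tan\theta$, and the second subtracts $c$ from $\cot\theta$. The outgoing angle therefore lies in $(0,\pi)$ and has $\cot\theta=(1+\tan\beta)^{-1}-c$. Comparing it with $\pi-\beta$, we find that the index is $1$ if $c>\Gamma(\lambda)$ and $0$ if $c<\Gamma(\lambda)$, where

$$
\Gamma(\lambda)=\cot\beta+\frac1{1+\tan\beta}. \tag{12}
$$

This function increases strictly from $\Gamma(-m)=0$ to $\Gamma(m)=\infty$.

Choose disjoint intervals $[c_j^-,c_j^+]\subset(0,\infty)$ containing $\Gamma(\lambda_j)$ in their interiors. Give block $j$ a parameter $c_j$ in the $j$th interval. Then:

- every block has index $0$ at $\lambda=m$ and index $1$ at $\lambda=-m$;
- at $\lambda_j$, block $i$ has index $1$ if $i<j$ and index $0$ if $i>j$;
- at $\lambda_j$, block $j$ has index $0$ for $c_j=c_j^-$ and index $1$ for $c_j=c_j^+$.

These are strict inequalities on compact sets, so they hold for some finite $K$. They also survive convolution of the steps with a sufficiently narrow smooth bump. Indeed, this changes the coefficients of (11) arbitrarily little in $L^1$, and Grönwall's inequality applies.

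Now place the $N$ smoothed blocks far apart. For all parameters, additivity gives

$$
0<F(m)<\pi,\qquad N\pi<F(-m)<(N+1)\pi. \tag{13}
$$

It also shows that $F(\lambda_j)-j\pi$ is negative on the face $c_j=c_j^-$ of the parameter box and positive on the face $c_j=c_j^+$. The Poincaré–Miranda theorem [13] states that $N$ continuous functions on an $N$-dimensional box with these signs have a common zero. Thus for some parameters $F(\lambda_j)=j\pi$ for all $j$. By (13) and monotonicity, $F$ meets $\pi\mathbb Z$ nowhere else. This proves (iv).

One may ask whether other traps have a similar conservation law. At first order they do not.

**(v)** *Let $V_{1,2}$ be smooth, not both zero, and tend to zero at infinity together with their first derivatives. Suppose $H$ commutes with $Q=A(x)\partial_x+B(x)$, where $A$ and $B$ are smooth matrices and $Q$ is not a constant multiple of the identity. Then $V_{1,2}$ have the form (7) with an admissible $M$, and $Q$ is a linear combination of $D$ and the identity.*

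Write $H=-\partial_x^2/2+\gamma J\partial_x+U$, with $J=-i\sigma_y$ and $U=U_0+Z\sigma_z$. Here $U_0=(V_1+V_2)/2$ and $Z=\Omega+(V_1-V_2)/2$. Since $H$ is real, we may treat the real and imaginary parts of $Q$ separately. The coefficients of $\partial_x^2$, $\partial_x$ and $1$ in $[H,Q]=0$ give

$$
\begin{aligned}
A'&=\gamma[J,A],\\
B'&=-A''/2+\gamma JA'+\gamma[J,B]+[U,A],\\
AU'&=-B''/2+\gamma JB'+[U,B].
\end{aligned}
$$

Expand $A=a_0+a_1J+p\sigma_z+q\sigma_x$ and $B=b_0+b_1J+M\sigma_z+W\sigma_x$, with $M$ and $W$ as yet unknown. The first two equations say that $a_0,a_1,b_0$ are constant and that

$$
p'=-2\gamma q,\quad q'=2\gamma p,\quad b_1'=-2qZ,\quad M'=-2\gamma W,\quad W'=2\gamma M-2a_1Z. \tag{14}
$$

The components of the third along $1,\sigma_z,\sigma_x,J$ then become

$$
2\gamma qZ=a_0U_0'+pZ',\quad a_0Z'=-pU_0',\quad 2b_1Z=-qU_0',\quad (q'-2W)Z=a_1U_0'. \tag{15}
$$

By (14), $p$ and $q$ are sinusoids. At infinity $Z\to\Omega$ and $U_0',Z'\to0$, so the first relation in (15) forces $p=q=0$. The potential is not constant, so $a_0=0$. The third relation gives $b_1=0$.

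If $a_1=0$, then $W$ vanishes for large $|x|$, and (14) gives $M=W=0$. So $Q$ is constant. Otherwise normalize $a_1=1$. Then $Z=\gamma M-W'/2$ and $U_0'=-2WZ=MM'+WW'$. Hence $2U_0-M^2-W^2$ is constant.

At infinity $W=-U_0'/2Z\to0$, so $M$ has limits, and so does $W'=2\gamma M-2Z$. The limits of $W'$ must be zero, which gives $M\to m$ and fixes the constant as $-m^2$. We have recovered (5) and (7). Finally, $M$ is unique, because the difference of two such operators has $a_1=0$.

The traps (7) act differently on the two atomic levels. If symmetry protection is given up, even this is unnecessary.

**(vi)** *For any distinct $\mu_1,\dots,\mu_N\in(-\Omega,\Omega)$ there is a spin-independent potential $V_1=V_2=V$, made of finitely many rectangular wells of depth $2\Omega$, with a BIC at every $\mu_j$.*

We use the recurrence method of geometric control theory [14]. With $\phi=\psi'-\gamma J\psi$, the eigenvalue equation says that the vector $(\psi,\phi)$ evolves in $x$ with the generator $X_\mu+2VY$, where

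$$
X_\mu=\begin{pmatrix}\gamma J&1\\ 2\Omega\sigma_z-2\mu-\gamma^2&\gamma J\end{pmatrix},\qquad Y=\begin{pmatrix}0&0\\1&0\end{pmatrix}. \tag{16}
$$

Both matrices belong to $\mathfrak{sp}(4,\mathbb R)$. The transfer matrices at the $N$ energies thus form an element of the connected group $G=\mathrm{Sp}(4,\mathbb R)^N$. Let $X=(X_{\mu_1},\dots,X_{\mu_N})$, and identify a single matrix with the tuple of its $N$ copies. We first show that the Lie algebra $\mathfrak g$ generated by $X$ and $Y$ is that of $G$.

In block form, $[X,Y]=\mathrm{diag}(1,-1)$. Commutation with this element multiplies the upper right, diagonal and lower left blocks by $2$, $0$ and $-2$. These three parts of $X$ therefore belong to $\mathfrak g$ separately. Writing $\Lambda(S)$ for the matrix whose only nonzero block is $S$ at lower left, we obtain $Y^T$, $\mathrm{diag}(J,J)$, and the tuple $\Lambda(2\Omega\sigma_z-2\mu_j-\gamma^2)$.

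Commuting the last with $\mathrm{diag}(J,J)$ once and twice gives $\Lambda(\sigma_x)$ and $\Lambda(\sigma_z)$. Hence $\mathfrak g$ contains the tuple $(\mu_jY)$ and $\Lambda(S)$ for every real symmetric $S$. Commuting $\Lambda(S)$ with $Y^T$ once and twice gives $\mathrm{diag}(S,-S)$ and $\Lambda(S)^T$. Together with $\mathrm{diag}(J,J)$, these span $\mathfrak{sp}(4,\mathbb R)$.

The matrices $E$ with $(\mu_jE)\in\mathfrak g$ form a nonzero ideal of this simple algebra, so they exhaust it. Further commutators give $(\mu_j^nE)\in\mathfrak g$ for all $n$ and $E$. Since the $\mu_j$ are distinct, polynomial interpolation yields $\mathfrak g=\mathfrak{sp}(4,\mathbb R)^N$.

Let $\Sigma\subset G$ be the semigroup of transfer matrices of step potentials with values $0$ and $-2\Omega$. By the Lie–Trotter formula, its closure contains $e^{t(X+2VY)}$ for all $t\ge0$ and $-2\Omega\le V\le0$.

For $-2\Omega\le V<\min_j\mu_j-\Omega$, Eq. (2) has four distinct real roots at each energy $\mu_j-V$. The flow $e^{t(X+2VY)}$ is then quasiperiodic and returns arbitrarily close to the identity at arbitrarily large $t$. So the closure of $\Sigma$ contains this flow for negative $t$ too. The generators for two such values of $V$ generate $\mathfrak g$, so their flows generate $G$. Thus $\Sigma$ is dense.

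Krener's theorem [15] states that a bracket-generating system reaches a set with nonempty interior using piecewise constant controls. Hence $\Sigma$ contains a nonempty open set $O$. For any $g\in G$, the open set $gO^{-1}$ meets $\Sigma$, which implies $g\in\Sigma$. So $\Sigma=G$.

Finally, $\mathrm{Sp}(4,\mathbb R)$ is transitive on nonzero vectors. We may therefore choose the $j$th transfer matrix to map the solution (4) decaying on the left to the one decaying on the right. This proves (vi). Unlike (iv), it does not exclude additional bound states.

The conservation law also extends to the plane, where a BIC must avoid radiating in every direction. For the Rashba Hamiltonian

$$
H=\frac{k_x^2+k_y^2}{2}+\gamma(k_x\sigma_y-k_y\sigma_x)+\Omega\sigma_z+\mathbf V,
$$

take $D=k_x\sigma_y-k_y\sigma_x+M(x,y)\sigma_z$. Its square is $k_x^2+k_y^2+M^2+\sigma_x\partial_xM+\sigma_y\partial_yM$. Hence $H=f(D)$ for

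$$
\mathbf V=\frac{M^2-m^2}{2}+\gamma(M-m)\sigma_z+\frac12\left(\sigma_x\partial_xM+\sigma_y\partial_yM\right). \tag{17}
$$

This trap includes a localized in-plane Zeeman field.

**(vii)** *Let $M(x,y)$ be smooth, with $M-m$ and $\nabla M$ tending to zero at infinity. Every eigenvalue of $D$ in $I$ gives a BIC of the trap (17). Statements (iii)(a) and (iii)(c) remain true, the latter with $x$ replaced by the radius $r$. If $M=m-\delta$ on a bounded domain, there are at least as many independent BICs as the Dirichlet Laplacian of that domain has eigenvalues below $\delta^2$.*

The essential spectra of $D$ and $H$ are the same as in one dimension, so the first assertion follows as before. For $\psi=(u,0)^T$, the lower component of $D\psi$ is $(\partial_x+i\partial_y)u$, whose norm is $\|\nabla u\|$. Equation (8) therefore holds with weight $1$ and with $|\nabla u|^2$ in place of $|u'|^2$.

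For (a), let $u$ fall logarithmically from $1$ at $r=R$ to $0$ at $r=R^2$. The gradient term is then $2\pi/\ln R\to0$. For (c), use dilated annular bumps, for which the two terms scale as $1$ and at least $R^{2-\rho}$. For the last assertion, use the Dirichlet eigenfunctions. In particular, compactly supported planar traps with no spatial symmetry can hold any number of BICs.

In conclusion, the BIC spectra of smooth finite-range traps for the Hamiltonian (1) are exactly the finite subsets of $(-\Omega,\Omega)$. Each is realized in a trap that conserves a Dirac operator, and this conservation law protects all the levels under deformations described by an arbitrary function. Several questions remain. The proofs of (iv) and (vi) establish existence but do not bound the size of the trap, and (iv) uses steep profiles, so the wells in (iii) and the Morse trap (9) are more natural candidates for experiments. Conserved operators of higher order may lead to further families. Two-body interactions generally spoil the conservation of $D$, and we have not determined the resulting lifetimes in condensates.

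**References**

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[2] J. von Neumann and E. Wigner, Phys. Z. **30**, 465 (1929).

[3] C. W. Hsu, B. Zhen, A. D. Stone, J. D. Joannopoulos, and M. Soljačić, Nat. Rev. Mater. **1**, 16048 (2016).

[4] Y. V. Kartashov, V. V. Konotop, and L. Torner, Phys. Rev. A **96**, 033619 (2017).

[5] Z. Rao, C. Zou, Y. Chen, G. Guo, and M. Gong, arXiv:2506.19678.

[6] X. Yu and Y. Y. Lu, arXiv:2611.33784.

[7] S. Agmon, I. Herbst, and S. Maad Sasane, arXiv:1008.2099; S. Maad Sasane and A. Papalazarou, arXiv:2106.03574.

[8] J. Brüning, V. Geyler, and K. Pankrashkin, J. Phys. A **40**, F697 (2007).

[9] R. Juršėnas and J. Ruseckas, J. Math. Phys. **54**, 051901 (2013); arXiv:1305.2316.

[10] V. G. Papanicolaou, arXiv:2110.00739.

[11] V. Jakubský and K. Zelaya, arXiv:2112.12449.

[12] F. Cooper, A. Khare, and U. Sukhatme, Phys. Rep. **251**, 267 (1995).

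[13] W. Kulpa, Amer. Math. Monthly **104**, 545 (1997).

[14] V. Jurdjevic and H. J. Sussmann, J. Differential Equations **12**, 313 (1972).

[15] A. J. Krener, SIAM J. Control **12**, 43 (1974).
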